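\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,listings}

\newcommand{\rewbl}{\textsc{REWBLk}}
\newcommand{\rewbllang}{\textbf{REWBLk}}
\newcommand{\nlog}{\textbf{NLOG}}
\newcommand{\pspace}{\textbf{PSPACE}}
\newcommand{\var}[1]{\texttt{\symbol{"5C}}#1}
\newcommand{\pla}[1]{{?}(#1)}
\newcommand{\nla}[1]{{!}(#1)}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\Go}{\mathit{Go}}
\newcommand{\Back}{\mathit{Back}}
\newcommand{\match}{\texttt{match}}

\title{Backreferences, Lookaheads, and NLOG: A Short Proof}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{Regular expressions, backreferences, lookaheads, inductive counting}

\begin{document}
\maketitle

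\begin{abstract}
Uezato (ICALP 2024) proved that \rewbl{}, the regular expressions extended by
backreferences and lookaheads, define exactly the languages in \nlog{}, and that
their membership problem is \pspace-complete. The original proof compiles
expressions into log-space machines with nested oracles and then analyses these
machines twice, once for each upper bound. We give a shorter proof of both
statements, with no intermediate machine model. A single recursive procedure
evaluates the defining clauses of the semantics. It may guess and abort, but it
never returns a wrong answer. Negative lookaheads therefore need no special
treatment, and inductive counting is used only for the Kleene star. The procedure
runs in logarithmic space for a fixed expression and in polynomial space in
general. For the converse inclusion, we simulate multihead automata using two
one-line expressions and Kleene's theorem. The counting argument is proved in full.
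\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{backreference} matches a copy of a string captured earlier, and a
\emph{lookahead} tests the remaining input without advancing over it. For example,
$(\Sigma^*)_x\,\var{x}$ defines the squares $uu$. If $\$$ denotes the end of the
input, then $\nla{(\Sigma^*)_x\,\var{x}\,\$}\,\Sigma^*$ uses a negative lookahead
to define the words that are not squares.

With backreferences alone, every definable language belongs to \nlog{}, that is,
to nondeterministic logarithmic space~\cite{Schmid}, and the membership problem is
\textbf{NP}-complete~\cite{Aho}. Chida and Terauchi~\cite{CT} showed that adding
lookaheads increases the expressive power. Uezato~\cite{Uezato} then determined
the power of the combined formalism, \rewbl:
\begin{enumerate}
\item[(I)] The class \rewbllang{} of languages defined by \rewbl{} expressions
equals \nlog.
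\item[(II)] Given a \rewbl{} expression $E$ and a word $w$, deciding whether
$w\in L(E)$ is \pspace-complete.
\end{enumerate}
We reprove (I) and (II) for the same unrestricted syntax and the same semantics.
The table compares the two proofs.

\begin{center}\small
\begin{tabular}{p{2.9cm}|p{5.1cm}|p{4.5cm}}
 & Proof in~\cite{Uezato} & Proof given here \\\hline
$\rewbllang\subseteq\nlog$
 & rename variables, compile to nested-oracle machines, remove the oracles level
   by level
 & one recursive procedure \\\hline
Membership is in \pspace
 & the same compilation, then a separate interpreter for oracle machines
 & the same procedure \\\hline
$\nlog\subseteq\rewbllang$
 & three variables per head, an encoding of the control state, a special case for
   short words
 & one variable per head and a clock; no encoded state, no special inputs \\\hline
Membership is \pspace-hard
 & prenex CNF, two variables per Boolean variable, a word built from the formula
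 & four translation rules, on the fixed word $a$
\end{tabular}
\end{center}

\subsection{Difficulty in Evaluating Nested Negative Lookaheads}

The expression $\nla{E\,\$}\,\Sigma^*$ defines the complement of $L(E)$. Hence (I)
implies the Immerman--Szelepcs\'enyi theorem~\cite{Imm88,Sze} that \nlog{} is
closed under complement, and a proof of (I) has to quote that theorem or contain it.

One can apply the theorem once for each negative lookahead. However, each
application may multiply the space by a constant, so the resulting bound is
exponential in the nesting depth. This is acceptable for (I) but not for (II),
which is why \cite{Uezato} needs a second argument.

\paragraph*{Our Idea: Count at the Stars, and Never Complement a Machine}
On a fixed word, an expression denotes a binary relation on a finite set of
configurations. We prove by induction that a procedure can return the correct
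answer, \emph{yes or no}, about any pair in this relation, provided that it may
abort after a bad guess. With this hypothesis, a negative lookahead just flips an
answer. Every operator other than the star is a Boolean test or a loop over
configurations. The star is a reflexive transitive closure, which inductive
counting computes. Each level of the expression \emph{adds} a constant number of
configurations and counters to the memory, so one induction gives both upper bounds.

No result of~\cite{Uezato} is used. We quote only four classical facts, each
stated where it is needed: the multihead characterisation of \nlog, Kleene's
theorem, the hardness of quantified Boolean formulas, and Savitch's theorem.

\paragraph*{Structure of Paper}
Section~\ref{sec:related} credits earlier work, and Section~\ref{sec:prelim} fixes
the definitions. Section~\ref{sec:lower} proves the two lower bounds.
Section~\ref{sec:counting} proves the counting lemma, from which
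Section~\ref{sec:upper} derives the two upper bounds. Section~\ref{sec:conclusion}
records a consequence for an open question.

\section{Related Work}\label{sec:related}

The closest work is Uezato's~\cite{Uezato}, which contains the only earlier proof
of (I) that we know. From it we keep the choice of multihead automata and
quantified Boolean formulas as sources of hardness. We also keep the device of
staying at position~$0$ while lookaheads update the variables. Its interpreter for
oracle machines already runs inductive counting on a call stack. We apply the
recursion to the expression itself, which makes the oracle machines, the
compilation and the collapse theorem unnecessary.

Inductive counting is due to Immerman~\cite{Imm88} and Szelepcs\'enyi~\cite{Sze},
and Lemma~\ref{lem:closure} is their argument, stated for an edge relation given by
a subroutine. Procedures that may abort but never err are known as \emph{strong}
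nondeterministic~\cite{Long}. Our induction follows the pattern familiar from
first-order logic with transitive closure~\cite{Imm87,Imm88}. Freydenberger and
Peterfreund~\cite{FP} showed that such a logic over the factors of a word captures
\nlog. One could translate expressions into that logic and quote their theorem,
but the counting would then be hidden in the citation.

The lower bounds also use known devices. Positions are represented by prefixes in
both \cite{FP} and~\cite{Uezato}, and Bell, Day and Freydenberger~\cite{BDF}
simulate multihead automata in a Datalog over factors. Forward motion on a circular
tape is the model of rotating automata~\cite{KKM}. Replacing a finite control by a
regular expression over instructions is standard in dynamic logic~\cite{HKT}.

Deng, Barri\`ere and Pit-Claudel~\cite{DBP} recently proved an analogue of (II) for
JavaScript. We test a truth value with $\var{x}\,a$, as they do, and we work on a
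one-letter word, as \cite{FP} does. Their upper bound relies on JavaScript's rule
that optional iterations must consume input. The semantics considered here has no
such rule.

\section{Preliminaries: \rewbl}\label{sec:prelim}

Let $\Sigma$ be a nonempty finite alphabet. With $\sigma$ ranging over $\Sigma$ and
$x$ over variables, expressions are generated by
\[
E ::= \epsilon \mid \sigma \mid \var{x} \mid E+E \mid E\,E \mid E^*
      \mid (E)_x \mid \pla{E} \mid \nla{E}.
\]
The last three forms are the capture, the positive lookahead and the negative
lookahead. A variable may be captured many times and may occur inside its own
capture. In expressions, $\Sigma$ abbreviates the sum of all letters, $\$$
abbreviates $\nla{\Sigma}$, and $E^j$ is the $j$-fold concatenation, with
$E^0=\epsilon$.

\paragraph*{Semantics}
Fix a word $w=w[0]\cdots w[n-1]$ and write $w[p..q)$ for $w[p]\cdots w[q-1]$. A
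\emph{configuration} is a pair $\tuple{p,\Lambda}$, where $0\le p\le n$ and
$\Lambda$ assigns a substring of $w$ to each of the finitely many variables in use.
For $s=\tuple{p,\Lambda}$, we define $s\step{E}t$, read ``$t$ is a result of $E$
from $s$'', as follows.
\begin{enumerate}
\item If $E$ is $\epsilon$, $\sigma$ or $\var{x}$, let $u$ be $\epsilon$, $\sigma$
or $\Lambda(x)$, respectively. Then $s\step{E}t$ iff $u$ is a prefix of $w[p..n)$
and $t=\tuple{p+|u|,\Lambda}$.
\item $s\step{E+F}t$ iff $s\step{E}t$ or $s\step{F}t$.
\item $s\step{EF}t$ iff $s\step{E}r$ and $r\step{F}t$ for some $r$.
\item $s\step{(E)_x}t$ iff $s\step{E}\tuple{p',\Lambda'}$ and
$t=\tuple{p',\Lambda'[x\mapsto w[p..p')]}$ for some $\tuple{p',\Lambda'}$.
\item $s\step{\pla{E}}t$ iff $s\step{E}\tuple{p',\Lambda'}$ and
$t=\tuple{p,\Lambda'}$ for some $\tuple{p',\Lambda'}$.
\item $s\step{\nla{E}}t$ iff $t=s$ and there is no $r$ with $s\step{E}r$.
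\item $\step{E^*}$ is the reflexive transitive closure of $\step{E}$.
\end{enumerate}
No clause decreases the position, so $p\le p'$ in clause~4. These clauses are the
semantics of \cite[Section~3.1]{Uezato}, written with relations in place of sets of
results.

\begin{definition}
Let $\iota$ assign $\epsilon$ to every variable. A word $w$ of length $n$ belongs
to $L(E)$ iff $\tuple{0,\iota}\step{E}\tuple{n,\Lambda}$ for some $\Lambda$.
\end{definition}

\section{Expressiveness of \rewbl}\label{sec:lower}

\subsection{Simulating Multihead Automata on a Ring}

A \emph{two-way nondeterministic $K$-head automaton} $\mathcal M$ has a finite
control and $K$ read-only heads on the tape ${\vdash}w{\dashv}$. All heads start on
$\vdash$. A rule $\delta=(q,\tau_1,\dots,\tau_K,\theta_1,\dots,\theta_K,q')$ applies
when the control state is $q$ and each head $i$ scans $\tau_i$. It moves head $i$
by $\theta_i\in\{-1,0,+1\}$ and enters $q'$. No rule moves a head off the tape. The
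automaton accepts if some run reaches an accepting state. Every language in \nlog{}
is accepted by such an automaton, for some~$K$~\cite{Hartmanis}.

\paragraph*{First Step: Closing the Tape}
Glue the two end markers into one cell holding a new symbol $\#$, and put
$\Gamma=\Sigma\cup\{\#\}$. The tape becomes a ring with cells $0,\dots,n$. Cell
$j<n$ holds $w[j]$, cell $n$ holds $\#$, and moves are taken modulo $n+1$.

No information is lost. A head on an end marker is on $\dashv$ exactly when it has
moved and its latest move was to the right. The finite control can keep this bit
for each head, and a rule can test for $\#$ and the bit instead of the marker. We
may therefore assume that $\mathcal M$ runs on the ring, that its rules have
$\tau_i\in\Gamma$, and that its heads start on cell $n$.

\paragraph*{Second Step: Moving the Heads}
We use variables $x_1,\dots,x_K$ for the heads and $x_0$ for an extra head that
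serves as a clock. For $h=(h_0,\dots,h_K)\in\{0,\dots,n\}^{K+1}$, let $[h]$ be the
configuration with position $0$ in which each $x_i$ holds the prefix $w[0..h_i)$.
In particular, $\tuple{0,\iota}=[0,\dots,0]$. The simulation is built from two
expressions:
\[
\Go_i(\sigma)=\pla{(\var{x_i}\,\sigma)_{x_i}}\quad(\sigma\in\Sigma),
\qquad\qquad
\Go_i(\#)=\pla{\var{x_i}\,\$}\;(\epsilon)_{x_i}.
\]
For $A\subseteq\Gamma$, let $\Go_i(A)$ be the sum of the $\Go_i(\tau)$ with
$\tau\in A$. On the ring, one step back is the same as $n$ steps forward, so for
$i\ge1$ we put
\[
\Back_i=\bigl(\Go_0(\Sigma)\,\Go_i(\Gamma)\bigr)^*\,\Go_0(\#).
\]

\begin{lemma}\label{lem:moves}
From $[h]$, the following hold, with arithmetic modulo $n+1$.
\begin{enumerate}
\item[(a)] $\Go_i(\tau)$ has a result iff cell $h_i$ holds $\tau$. The result is
unique and is obtained by adding $1$ to $h_i$.
\item[(b)] If $h_0=0$, then $\Back_i$ has exactly one result, obtained by
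subtracting $1$ from $h_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) From position $0$, the reference $\var{x_i}$ leads to position $h_i$. The
letter $\sigma$ then matches iff $h_i<n$ and $w[h_i]=\sigma$, and the capture stores
$w[0..h_i+1)$. The test $\$$ succeeds iff $h_i=n$, and $x_i$ is then reset to
$\epsilon$. In both cases the lookahead restores position $0$.

(b) By (a), the body of the star can run exactly when $h_0<n$, and it adds $1$ to
both $h_0$ and $h_i$. The last factor can run exactly when $h_0=n$, and it resets
$h_0$ to $0$. So the body runs $n$ times, and $h_i$ increases by $n\equiv-1$.
\end{proof}

For a rule $\delta$ as above, define the concatenation
\[
E_\delta=\prod_{i=1}^{K}\ \Go_i(\tau_i)\,\Back_i^{\,1-\theta_i}.
\]
Suppose that $h_0=0$. By Lemma~\ref{lem:moves}, $E_\delta$ has a result from $[h]$
iff each head $i$ scans $\tau_i$. In that case it moves head $i$ by
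$1-(1-\theta_i)=\theta_i$ and leaves $h_0=0$. Thus $E_\delta$ tests and moves the
heads exactly as $\delta$ does.

\paragraph*{Third Step: Removing the Finite Control}
Regard the rules as letters, and each rule as an edge from its source state $q$ to
its target state $q'$. Let $P$ be the set of rule sequences that form a path from
the initial state to an accepting state. Then $\mathcal M$ accepts $w$ iff the heads
can carry out some sequence in $P$. If $P$ is empty, then
$L(\mathcal M)=\emptyset=L(\$\,\Sigma)$, so assume that it is not.

By Kleene's theorem~\cite{Kleene}, a nonempty language accepted by a finite
automaton is defined by an expression built from letters and $\epsilon$ with sum,
concatenation and star. Let $R$ be such an expression for $P$, and obtain
$\widehat R$ by substituting $E_\delta$ for each letter $\delta$. These three
operators denote union, composition and reflexive transitive closure. Hence, by
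induction on $R$, we have $s\step{\widehat R}t$ iff
$s\step{E_{\delta_1}\cdots E_{\delta_m}}t$ for some
$\delta_1\cdots\delta_m\in L(R)$. Now put
\[
E_{\mathcal M}=\Back_1\cdots\Back_K\ \widehat R\ \Sigma^*.
\]
The first $K$ factors lead from $\tuple{0,\iota}$ to $[0,n,\dots,n]$, which
represents the initial head positions. From there, $\widehat R$ has a result iff
$\mathcal M$ accepts $w$. Finally, $\Sigma^*$ consumes $w$. So
$L(E_{\mathcal M})=L(\mathcal M)$, and we have proved the first lower bound.

\begin{theorem}\label{thm:lower}
$\nlog\subseteq\rewbllang$.
\end{theorem}

\subsection{Quantified Boolean Formulas on One Letter}

Deciding the truth of a closed quantified Boolean formula is
\pspace-hard~\cite{SM}. By De Morgan's laws, we may assume that only $\neg$, $\lor$
and $\exists$ occur. Fix $a\in\Sigma$ and take $w=a$. Each variable then holds
either $\epsilon$, which we read as true, or $a$, which we read as false. Define
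\begin{align*}
T(x)&=\var{x}\,a, & T(\varphi\lor\psi)&=T(\varphi)+T(\psi),\\
T(\neg\varphi)&=\nla{T(\varphi)}, &
T(\exists x.\,\varphi)&=\pla{(\epsilon+a)_x}\;T(\varphi).
\end{align*}
By induction on $\varphi$, the expression $T(\varphi)$ has a result from
$\tuple{0,\Lambda}$ iff $\Lambda$ satisfies $\varphi$. For a variable,
$\Lambda(x)\,a$ is a prefix of $w$ iff $\Lambda(x)=\epsilon$. The cases $\lor$ and
$\neg$ are clauses 2 and~6. For $\exists$, the lookahead has exactly the results
$\tuple{0,\Lambda[x\mapsto\epsilon]}$ and $\tuple{0,\Lambda[x\mapsto a]}$.

A closed formula $\varphi$ is therefore true iff $a\in L(\pla{T(\varphi)}\,a)$.
This expression can be written down in polynomial time, which gives the second
lower bound.

\begin{theorem}\label{thm:hard}
Membership for \rewbl{} is \pspace-hard, even for the fixed word $a$.
\end{theorem}

\section{Nondeterministic Procedures That Never Err}\label{sec:counting}

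Our procedures may guess, and they may \emph{abort}, which ends the whole
computation without an answer. A procedure \emph{computes} a function $f$ if, on
every argument, all runs are finite, at least one run returns, and every run that
returns gives the value of $f$.

Such a procedure can be called as if it were deterministic. Indeed, a run of the
caller that does not abort receives only correct answers, and each call has a run
that does not abort. So we may verify a caller under the assumption that every call
simply returns the right value. The space needed is that of the caller plus that of
the largest single call.

\begin{lemma}[Inductive counting~\cite{Imm88,Sze}]\label{lem:closure}
Let $S=\{0,1\}^\ell$ with $\ell\ge1$. There is a procedure that, given a subroutine
computing a relation $R\colon S\times S\to\{\mathit{true},\mathit{false}\}$,
computes the reflexive transitive closure of $R$. It uses $O(\ell)$ bits besides the
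space of one call to $R$.
\end{lemma}
\begin{proof}
Fix $s\in S$, and let $B_i$ be the set of elements reachable from $s$ in at most $i$
steps of $R$. Then $B_0=\{s\}$, and $B_i$ is the whole reachable set once
$i\ge2^\ell$. We use the following code.
\begin{lstlisting}[basicstyle=\ttfamily\small,mathescape,columns=fullflexible,keepspaces]
def reached($s$, $i$, $c$, $v$):    // given $c=|B_i|$, is $v\in B_{i+1}$?
    $d\gets 0$; $\mathit{found}\gets$ false
    for each $u\in S$:
        guess whether to select $u$; if selected:
            guess a path of at most $i$ steps from $s$ to $u$
            $d\gets d+1$
            if $u=v$ or $R(u,v)$: $\mathit{found}\gets$ true
    if $d\neq c$: abort
    return $\mathit{found}$

def closure($s$, $t$):
    $c\gets 1$
    for $i=0,\dots,2^\ell-1$:
        $c\gets$ the number of $v\in S$ with reached($s$, $i$, $c$, $v$)
    return reached($s$, $2^\ell$, $c$, $t$)
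\end{lstlisting}
A path is guessed one element at a time, keeping only the current step and a
counter. The run aborts if a step fails the test $R$ or if the path does not end
at $u$.

Suppose that $c=|B_i|$. A run of \texttt{reached} that returns has selected $c$
distinct elements of $B_i$, hence all of $B_i$. Its answer is therefore true iff
$v\in B_{i+1}$. Moreover, a run that selects exactly $B_i$ and guesses correct paths
does return.

It follows that round $i$ of \texttt{closure} replaces $c=|B_i|$ by $c=|B_{i+1}|$.
The last line thus returns whether $t$ is reachable from $s$. All loops are bounded,
and the two procedures store a constant number of elements of $S$ and of counters
bounded by $2^\ell$.
\end{proof}

\section{From \rewbl{} to a Single Recursive Procedure}\label{sec:upper}

We take an expression $E$ to be given by its syntax tree, whose size is $|E|$.

\begin{theorem}\label{thm:upper}
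There is a procedure that, given an expression $E$ with $k$ variables and a word $w$
of length $n$, computes whether $w\in L(E)$ in space
\[
O\bigl(|E|\cdot(\ell+\log|E|)\bigr),
\qquad\text{where }\ell=(2k+1)\lceil\log_2(n+2)\rceil .
\]
\end{theorem}
\begin{proof}
Encode a configuration by its position and, for each variable, the two endpoints of
the leftmost occurrence of its value in $w$. Each configuration then has exactly one
code, of $\ell$ bits, and we identify it with this code. Comparing two substrings of
$w$, or finding a leftmost occurrence, takes a constant number of pointers into $w$.
So codes can be recognised, compared and updated deterministically in space
$O(\ell)$.

For a subexpression $F$ of $E$ and $s,t\in\{0,1\}^\ell$, we define $\match(F,s,t)$.
It returns false if $s$ or $t$ is not a code. Otherwise, let $s=\tuple{p,\Lambda}$.
If $F$ is $\epsilon$, $\sigma$ or $\var{x}$, it tests clause~1 of
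Section~\ref{sec:prelim} directly. In the other cases it returns the value shown
below, where $r=\tuple{p',\Lambda'}$.
\[
\begin{array}{l|l}
F & \match(F,s,t)\\\hline
G+H     & \match(G,s,t)\lor\match(H,s,t)\\
G\,H    & \exists r.\ \match(G,s,r)\land\match(H,r,t)\\
(G)_x   & \exists r.\ \match(G,s,r)\land
          t=\tuple{p',\Lambda'[x\mapsto w[p..p')]}\\
\pla{G} & \exists r.\ \match(G,s,r)\land t=\tuple{p,\Lambda'}\\
\nla{G} & t=s\land\neg\exists r.\ \match(G,s,r)\\
G^*     & \texttt{closure}(s,t)\text{ with }R=\match(G,\cdot,\cdot)
\end{array}
\]
Here $\exists r$ is a deterministic loop over all codes. Guesses occur only inside
\texttt{closure}.

We claim that $\match(F,\cdot,\cdot)$ computes the relation $\step{F}$, and argue by
induction on $F$. Every recursive call concerns a proper subexpression, so by
Section~\ref{sec:counting} we may assume that it returns the right value. The first
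five rows are then clauses 2--6 verbatim. The last row is clause~7, by
Lemma~\ref{lem:closure} and because $R$ relates only codes. This proves the claim.
To compute whether $w\in L(E)$, loop over all codes $t$ with position $n$ and call
$\match(E,\tuple{0,\iota},t)$.

At most $|E|$ calls of $\match$ are active at any time. Each holds a pointer into
$E$ and $O(\ell)$ further bits, including those of its call to \texttt{closure}, if
any. This gives the space bound.
\end{proof}

Let a nondeterministic Turing machine run this procedure and accept iff it returns
true. The machine has an accepting run iff $w\in L(E)$. For a fixed $E$, it uses
space $O(\log(n+2))$. Together with Theorem~\ref{thm:lower}, this proves (I).

\begin{corollary}\label{cor:nlog}
$\rewbllang=\nlog$.
\end{corollary}

When $E$ is part of the input, the same machine uses polynomial space. By Savitch's
theorem~\cite{Savitch}, nondeterministic polynomial space equals \pspace. Together
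with Theorem~\ref{thm:hard}, this proves (II).

\begin{corollary}
Deciding whether $w\in L(E)$, given $w$ and a \rewbl{} expression $E$, is
\pspace-complete.
\end{corollary}

\section{Future Work and Conclusion}\label{sec:conclusion}

Both upper bounds come from one induction over the expression, in which the star is
the only case that requires an argument. Both lower bounds come from substituting
short expressions into a given regular expression or formula.

The only negative lookahead in $E_{\mathcal M}$ is $\$$. By
Corollary~\ref{cor:nlog}, every \rewbl{} expression is therefore equivalent to one
that uses just backreferences, positive lookaheads and the end-of-input test.
Uezato~\cite{Uezato} asks whether positive lookaheads alone are strictly weaker than
full \rewbl. This is the same as asking whether $\$$ is indispensable, a question
that we do not settle here.

\end{document}
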